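\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem*{ThA}{Theorem A}

\begin{document}

\title[On Commutators of Holomorphic Maps to Semisimple Groups]{On Commutators of Holomorphic Maps from Riemann Surfaces to Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutator, Ore property, Thompson property, open Riemann surface, semisimple Lie group, Bass stable rank}
\subjclass[2020]{Primary 32M05. Secondary 20G35, 20F12, 30H50.}

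\begin{abstract}
We show that every null-homotopic holomorphic map from an open Riemann surface to a connected complex semisimple Lie group is the commutator of two holomorphic maps. If the Lie group is simply connected, then the group of holomorphic maps is even the square of one conjugacy class.
\end{abstract}


\maketitle

\section{Formulation of Main Results}
Let $X$ be a connected noncompact Riemann surface and $G$ a connected complex semisimple Lie group. The holomorphic maps $X\rightarrow G$ form a group under pointwise multiplication, which we denote by $G(X)$. (For $G=SL_n(\Co)$ this is the group $SL_n(\Oh(X))$, where $\Oh(X)$ is the ring of holomorphic functions on $X$.) In this paper we determine which elements of $G(X)$ are commutators $[a,b]:=aba^{-1}b^{-1}$.

A group $\Gamma$ has the {\em Ore property} if each of its elements is a commutator. It has the {\em Thompson property} if
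\[
\Gamma=\mathcal C^2:=\{ab\, :\, a,b\in\mathcal C\}
\]
for some conjugacy class $\mathcal C\subset\Gamma$. Such a class coincides with its inverse, so the second property implies the first. The names come from the conjectures of O.~Ore and J.~G.~Thompson on finite simple groups, see \cite{EG}, \cite{LOST}. The Ore property was established for compact connected semisimple Lie groups by Got\^o \cite{Go} and for complex ones by Pasiencier and Wang \cite{PW}. Thus for $f\in G(X)$ the equation $[a,b]=f(x)$ is solvable at every point $x\in X$, and the problem is whether it has a solution depending holomorphically on $x$. This is a case of the Ore problem for semisimple groups over rings, see \cite{AGKS} and the survey \cite{GKP}.

For polynomial maps the answer is negative. Using a theorem of van der Kallen \cite{K}, Dennis and Vaserstein \cite{DV} proved that there is no bound for the number of commutators needed to represent an element of $SL_n(\Co[z])$, $n\ge 3$. The ring $\Oh(X)$ is better behaved because it has {\em stable rank one} in the sense of Bass \cite{B}. For a commutative unital ring $A$ this means that whenever $Aa+Ab=A$, there is $c\in A$ such that $a+cb$ is invertible. For such rings Vaserstein and Wheland \cite{VW} obtained the following bound.

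\begin{ThA}
If $A$ is a commutative ring of stable rank one and $n\ge 3$, then every matrix in $SL_n(A)$ is a product of two commutators of invertible matrices.
\end{ThA}

Smolensky \cite{Sm} extended this, with somewhat larger numbers of commutators, to elementary Chevalley groups of rank at least two. To our knowledge, it has not been known whether one commutator is enough in $G(X)$. Our main result says that for simply connected $G$ the group $G(X)$ has the Thompson property.

\begin{Th}\label{te1}
Let $G$ be a simply connected complex semisimple Lie group. There is a regular semisimple element $s\in G$, conjugate to $s^{-1}$, with the following property. For every connected noncompact Riemann surface $X$ and every $f\in G(X)$ there exist $g,h\in G(X)$ such that
\begin{equation}\label{eq1.1}
f=gsg^{-1}\cdot hsh^{-1}.
\end{equation}
\end{Th}
\noindent (The element $s$ is given explicitly by \eqref{eq4.1} and \eqref{eq4.3} below.)

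This leads to a complete description of the commutators in $G(X)$.

\begin{Th}\label{te2}
Let $G$ be a connected complex semisimple Lie group. A map $f\in G(X)$ is the commutator of two elements of $G(X)$ if and only if it is null-homotopic. In particular, if $G$ is simply connected, then every element of $G(X)$ is a commutator.
\end{Th}

\begin{R}\label{rem1.3}
{\rm Let $G\ne\{1\}$ be simply connected and let $\xi_1,\dots,\xi_d$ be a basis of its Lie algebra $\mathfrak g$.\smallskip

\noindent (a) A real analytic map of the unit circle to $G$ extends holomorphically to an annulus. Hence the group of real analytic loops in $G$ has the Thompson property as well.\smallskip

\noindent (b) Theorem \ref{te1} fails in dimension two. Suppose that the map
\[
f(z_1,z_2):=\exp\Bigl(\,\sum_{j=1}^d z_1^jz_2^{d-j}\xi_j\Bigr)
\]
equals $ab^{-1}$ near $0\in\Co^2$, where each of the holomorphic maps $a,b$ takes values in one conjugacy class of $G$. Since $a(0)=b(0)$, the two classes coincide. Take a holomorphic function $\psi$ near $b(0)$ which vanishes on this class and has nonzero differential at $b(0)$. The terms of degree $d$ in the identity $\psi(fb)-\psi(b)=0$ give $d\psi(\xi_j\, b(0))=0$ for all $j$, a contradiction.\smallskip

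\noindent (c) Theorem \ref{te2} fails for singular curves. The differential of the commutator map at a commuting pair $(a,b)$ has image $(1-\Ad a)\mathfrak g+(1-\Ad b)\mathfrak g$. With respect to the Killing form, this image is orthogonal to the vectors fixed by both $\Ad a$ and $\Ad b$. Nonzero vectors of this kind exist: either one of $a,b$ has a nontrivial unipotent part, or they lie in a common maximal torus. So the differential is not onto. Consequently the restriction of $\exp$ to the union of the lines $\Co\xi_j$ is not a commutator, even near the origin. For the same reason $\exp:\mathfrak g\rightarrow G$ is not a commutator. We do not know whether Theorem \ref{te2} holds on Stein manifolds of dimension two.
}
\end{R}

For $SL_n$ we can prescribe two arbitrary regular semisimple classes, and the only obstructions are the pointwise ones.

\begin{Th}\label{te3}
Let $f\in SL_n(\Oh(X))$, $n\ge 2$, and let each of $s_1,s_2\in SL_n(\Co)$ have $n$ distinct eigenvalues. The equation
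\begin{equation}\label{eq1.2}
f=gs_1g^{-1}\cdot hs_2h^{-1}
\end{equation}
has a solution $g,h\in SL_n(\Oh(X))$ if and only if $\mu s_1^{-1}$ is conjugate to $s_2$ for every scalar matrix $\mu I$ in the image of $f$.
\end{Th}

For a constant nonscalar $f$ this is contained in Sourour's factorization theorem \cite{So}.

The main difficulty comes from the points at which $f$ takes central values. Over a field, one conjugates a noncentral element so that the torus part of its Gauss decomposition has a prescribed value, see \cite{So}, \cite{EG}. This cannot be done with a constant torus part if $f$ passes through two different central elements. We argue instead as follows. First we bring $f\in SL_n(\Oh(X))$ to a form in which one off-diagonal entry divides all entries of the nonscalar part of $f$. Such a form was used for additive commutators by Laffey and Reams \cite{LR} and Stasinski \cite{St}. Then a triangular decomposition over rings of stable rank one, as in \cite{VW}, reduces \eqref{eq1.2} to a linear problem of the kind known in control theory as pole assignment, see \cite{W}. The other simple groups are reduced to type $A$ by means of a Levi subgroup whose derived group contains the centre. Reduction to Levi subgroups is used over fields in \cite{EG}, and subgroups of type $A$ containing a given central element appear in the work of Borel, Friedman and Morgan \cite{BFM}.

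Section 2 contains the necessary preparations. Theorem \ref{te3} is proved in Section 3, and Theorems \ref{te1} and \ref{te2} are deduced from it in Section 4.

\section{Auxiliary Results}
\noindent {\bf 2.1.} We use the following classical facts about noncompact Riemann surfaces, see \cite[\S\S\,26,\,30]{F}. Every holomorphic line bundle on $X$ is trivial. There are holomorphic functions with any prescribed discrete zero divisor, and holomorphic functions with any prescribed finite jets on a closed discrete set. In particular, a holomorphic map $F\not\equiv 0$ from $X$ to a finite-dimensional vector space can be written as $F=mC$, where $m\in\Oh(X)$ and the holomorphic map $C$ has no zeros.

Let us also recall why $\Oh(X)$ has stable rank one. Suppose that $a,b\in\Oh(X)$ have no common zeros. If $b\equiv 0$, then $a$ is invertible. Otherwise choose $\varphi\in\Oh(X)$ which agrees with a local logarithm of $a$ at each zero of $b$ up to the order of that zero. Then $c:=(e^\varphi-a)/b$ is holomorphic and $a+cb=e^\varphi$.

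The next lemma is well known for square matrices, cf.\ \cite{DV}, \cite{VW}.

\begin{Lm}\label{lem2.1}
Let $Q$ be a right invertible $l\times k$ matrix over $\Oh(X)$, $0\le l\le k$. Then $Q$ consists of the first $l$ rows of a product $L_1UL_2$ of $k\times k$ matrices over $\Oh(X)$, where $L_1,L_2$ are lower unitriangular and $U$ is upper triangular and invertible.
\end{Lm}
\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. The entries of the first row of $Q$ generate the unit ideal. Since the stable rank is one, we can make the upper left entry invertible by adding to the first column a combination of the other columns. Then we clear the rest of the first column by subtracting multiples of the first row. These operations are multiplications on the right and on the left by lower unitriangular matrices, and they do not affect the assertion. So we may assume that
\[
Q=\begin{pmatrix}u&q\\0&Q'\end{pmatrix},
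\]
where $u\in\Oh(X)$ is invertible. The matrix $Q'$ is right invertible. By the induction hypothesis it consists of the first $l-1$ rows of a product $L_1'U'L_2'$. Then $Q$ consists of the first $l$ rows of
\[
\begin{pmatrix}1&0\\0&L_1'\end{pmatrix}
\begin{pmatrix}u&q(L_2')^{-1}\\0&U'\end{pmatrix}
\begin{pmatrix}1&0\\0&L_2'\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{Lm}\label{lem2.2}
Let $s\in SL_n(\Co)$ have $n$ distinct eigenvalues and let $b\in SL_n(\Oh(X))$ have the same characteristic polynomial as $s$. Then $b=gsg^{-1}$ for some $g\in SL_n(\Oh(X))$.
\end{Lm}
\begin{proof}
We may assume that $s$ is diagonal. The eigenspaces of $b$ form $n$ holomorphic line bundles on $X$. We take nowhere vanishing sections of these bundles as the columns of $g$ and divide one column by the determinant.
\end{proof}

\noindent {\bf 2.2.} We call a map from $X$ to the endomorphisms of a vector space {\em nowhere scalar} if none of its values is a multiple of the identity.

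\begin{Lm}\label{lem2.3}
Let $M$ be a nowhere scalar holomorphic $2\times 2$ matrix on $X$. Then there is $\kappa\in SL_2(\Oh(X))$ such that
\[
\kappa^{-1}M\kappa=\begin{pmatrix}0&*\\u&*\end{pmatrix},
\]
where $u\in\Oh(X)$ has no zeros.
\end{Lm}
\begin{proof}
Let $Y\subset X\times\Co$ be the complex subspace, possibly nonreduced, defined by the function $\det(tI-M(x))$, and let $\pi:Y\rightarrow X$ be the projection. The space $Y$ is Stein and one-dimensional, so $H^1(Y,\Oh_Y)=0$ and $H^2(Y,\Z)=0$. By the exponential sequence, $H^1(Y,\Oh_Y^*)=0$, see \cite[Ch.\,V]{GR}.

The sheaf $\pi_*\Oh_Y=\Oh_X[t]/(\det(tI-M))$ is a free $\Oh_X$-module with basis $1,t$. By the Cayley--Hamilton theorem it acts on $\Oh_X^2$, with $t$ acting as $M$. For every $x\in X$ there is a nonzero vector which is not an eigenvector of $M(x)$. Hence there are an open cover $(X_\nu)$ of $X$ and vectors $v_\nu\in\Co^2$ such that $v_\nu, Mv_\nu$ is a basis at each point of $X_\nu$. In other words, $v_\nu$ freely generates $\Oh_X^2$ over $\pi_*\Oh_Y$ on $X_\nu$. Thus $v_\nu=\gamma_{\nu\nu'}v_{\nu'}$, where $(\gamma_{\nu\nu'})$ is a cocycle with values in $\Oh_Y^*$ for the cover $(\pi^{-1}(X_\nu))$. This cocycle is a coboundary, so there is a global generator $v\in\Oh(X)^2$. The function $u:=\det(v,Mv)$ has no zeros, and the matrix $\kappa$ with columns $v$ and $u^{-1}Mv$ has the required property.
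\end{proof}

\noindent {\bf 2.3.} In this part $G$ is simply connected and its Lie algebra is simple. For the standard structure theory used here see \cite{Bo}, \cite{Bou}. Fix a maximal torus $T$, opposite Borel subgroups $B,B^-$ containing it, and the corresponding simple roots $\alpha_1,\dots,\alpha_r$. Let $N_j^+$ and $N_j^-$ be the root subgroups of $\alpha_j$ and $-\alpha_j$, and let $G_j\cong SL_2(\Co)$ be the subgroup they generate. The subgroups $G_1,\dots,G_r$ generate $G$.

Fix an index $i$. Let $\rho: G\rightarrow GL(V)$ be the irreducible representation whose highest weight is the fundamental weight $\omega_i$. The weights of $V$ in $\omega_i+\Z\alpha_i$ are $\omega_i$ and $\omega_i-\alpha_i$, and both have multiplicity one. Let $v_1,v_2$ be vectors of these weights, and let $\phi_1,\phi_2\in V^*$ be the dual functionals which vanish on all other weight spaces. For $C\in\End V$ and $g\in G$ we define the $2\times 2$ matrix
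\[
M(C,g):=\Bigl(\phi_p\bigl(\rho(g)^{-1}C\rho(g)v_q\bigr)\Bigr)_{p,q=1,2}.
\]
The span of $v_1,v_2$ and the sum of the other weight spaces are both $G_i$-invariant. We identify $G_i$ with $SL_2(\Co)$ by its action on the former. Then
\begin{equation}\label{eq2.1}
M(C,g\kappa)=\kappa^{-1}M(C,g)\kappa,\qquad \kappa\in G_i.
\end{equation}

\begin{Lm}\label{lem2.4}
If $C\in\End V$ is not scalar, then the algebraic set
\[
\Sigma_C:=\{g\in G\, :\, M(C,g)\ \text{is scalar}\}
\]
is empty or has codimension at least two in $G$.
\end{Lm}
\begin{proof}
Denote the entries of $M(C,g)$ by $M_{pq}(g)$. Let $j\ne i$ and $l\ge 1$. Then $\omega_i\pm l\alpha_j$ and $\omega_i-\alpha_i+l\alpha_j$ are not weights of $V$. Hence $G_j$ fixes $v_1$ and $\phi_1$, the group $N_j^+$ fixes $v_2$, and the group $N_j^-$ fixes $\phi_2$. Therefore, under right translations,
\begin{equation}\label{eq2.2}
M_{11}\ \text{is $G_j$-invariant},\quad M_{12}\ \text{is $N_j^+$-invariant},\quad M_{21}\ \text{is $N_j^-$-invariant}.
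\end{equation}

We first show that neither $M_{12}$ nor $M_{21}$ vanishes identically. Otherwise, by \eqref{eq2.1}, every nonzero vector is an eigenvector of every $M(C,g)$, so all these matrices are scalar. Then $M_{11}$ is also $G_i$-invariant, and by \eqref{eq2.2} it equals a constant $\mu$. Consider the function
\[
\Phi(g_1,g_2):=\phi_1\bigl(\rho(g_1)^{-1}(C-\mu I)\rho(g_2)v_1\bigr),\qquad g_1,g_2\in G.
\]
It vanishes on the diagonal. The lines $\Co\phi_1$ and $\Co v_1$ are invariant under $B^-$ and $B$, respectively, so $\Phi(g_1,g_2)=0$ whenever $g_1^{-1}g_2\in B^-B$. Since $B^-B$ is dense in $G$, we get $\Phi\equiv 0$. As $V$ and $V^*$ are irreducible, this gives $C=\mu I$, contrary to the hypothesis.

In particular, $\Sigma_C\ne G$. Suppose that $\Sigma_C$ has an irreducible component $D$ of codimension one. Then $D$ is also an irreducible component of each of the hypersurfaces $\{M_{12}=0\}$ and $\{M_{21}=0\}$. A connected algebraic group acting on an algebraic set preserves each of its components. So, by \eqref{eq2.1} and \eqref{eq2.2}, the set $D$ is invariant under right translations by $G_i$ and by all $N_j^\pm$, $j\ne i$. These groups generate $G$, whence $D=G$, a contradiction.
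\end{proof}

\begin{Prop}\label{prop2.5}
Let $C:X\rightarrow\End V$ be holomorphic and nowhere scalar. Then there is $g\in G(X)$ such that
\[
M(C,g)=\begin{pmatrix}0&*\\u&*\end{pmatrix},
\]
where $u\in\Oh(X)$ has no zeros.
\end{Prop}
\begin{proof}
The set $\{(x,g)\in X\times G\, :\, g\in\Sigma_{C(x)}\}$ is analytic. By Lemma \ref{lem2.4} its fibres over $X$ have dimension at most $\dim G-2$, so its own dimension is less than $\dim G$. Hence its projection to $G$ has measure zero. Choose $g_0\in G$ outside this projection. Then $M(C,g_0)$ is nowhere scalar. Let $\kappa\in G_i(X)$ be given by Lemma \ref{lem2.3} for this matrix. By \eqref{eq2.1} we can take $g:=g_0\kappa$.
\end{proof}

Let $P\supset B$ and $P^-\supset B^-$ be the opposite maximal parabolic subgroups associated with $\alpha_i$, and let $N$ and $N^-$ be their unipotent radicals. Let $K$ be the derived group of $P\cap P^-$. It is generated by the $G_j$, $j\ne i$, it is simply connected, and its Dynkin diagram is that of $G$ with the $i$th node deleted. Put
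\[
\Delta(g):=\phi_1(\rho(g)v_1),\qquad g\in G.
\]

\begin{Lm}\label{lem2.6}
{\rm (a)} If $f\in G(X)$ and $\Delta(f)\equiv 1$, then $f=u^-\ell\, u^+$ with $u^-\in N^-(X)$, $\ell\in K(X)$ and $u^+\in N(X)$.

{\rm (b)} If $t\in T$ is regular and $u$ belongs to $N(X)$ or to $N^-(X)$, then $ut$ and $tu$ are conjugate to $t$ in $G(X)$.
\end{Lm}
\begin{proof}
(a) The group $G$ is the union of the cells $B^-wP$, where $w$ runs over the Weyl group. On such a cell $\Delta$ vanishes unless $w\omega_i=\omega_i$, that is, unless the cell is $N^-P$. Since $G$ is simply connected, $P\cap P^-=K\rtimes\alpha_i^\vee(\Co^*)$. So the map
\[
(u^-,\ell,z,u^+)\mapsto u^-\ell\,\alpha_i^\vee(z)\,u^+
\]
is an isomorphism of varieties from $N^-\times K\times\Co^*\times N$ onto $N^-P$. In these coordinates $\Delta=z$, which proves (a).

(b) Filter $N$ by the heights of the roots. The successive quotients are vector groups, each central in the corresponding quotient of $N$, and $1-\Ad t$ is invertible on them because $t$ is regular. Hence the equation $wtw^{-1}t^{-1}=u$ can be solved for $w\in N(X)$ one height at a time. Then $ut=wtw^{-1}$, and $tu$ is conjugate to $ut$. The same argument applies to $N^-$.
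\end{proof}

\section{Proof of Theorem \ref{te3}}
If \eqref{eq1.2} holds and $f(x)=\mu I$, then $h(x)s_2h(x)^{-1}=g(x)(\mu s_1^{-1})g(x)^{-1}$. So the condition is necessary.

Assume now that the condition holds. If all values of $f$ are scalar, then $f$ is a constant $\mu I$ and we use the factorization $\mu I=s_1\cdot\mu s_1^{-1}$. From now on we exclude this case.

Let $\beta_1,\dots,\beta_n$ be the eigenvalues of $s_1^{-1}$ and let $\chi$ be the characteristic polynomial of $s_2$. It is enough to find $b\in SL_n(\Oh(X))$ such that
\begin{equation}\label{eq3.1}
\det(tI-b)=\prod_{j=1}^n(t-\beta_j)\qquad {\rm and}\qquad \det(tI-fb)=\chi(t).
\end{equation}
Indeed, Lemma \ref{lem2.2} applied to the two factors of $f=b^{-1}\cdot bf$ then gives \eqref{eq1.2}. The solvability of \eqref{eq3.1} is not affected if $f$ is conjugated by an element of $GL_n(\Oh(X))$. We use this freedom twice.\smallskip

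Put $\lambda:=f_{11}$ and write
\begin{equation}\label{eq3.2}
f=\lambda I+mC,
\end{equation}
where $m\in\Oh(X)$, $m\not\equiv 0$, and the holomorphic matrix $C$ has no zeros. Since $C_{11}=0$, the matrix $C$ is nowhere scalar. We apply Proposition \ref{prop2.5} to the standard representation of $SL_n(\Co)$. After a conjugation, which does not change the functions $\lambda$ and $m$ in \eqref{eq3.2}, the entry $C_{21}$ has no zeros. Then $e_1,e_3,\dots,e_n,Ce_1$ is a basis of $\Oh(X)^n$, where $e_1,\dots,e_n$ is the standard basis. Passing to the new basis and setting $k:=n-1$, we get
\begin{equation}\label{eq3.3}
f=\begin{pmatrix}\lambda&p\\ me&F\end{pmatrix},\qquad e:=(0,\dots,0,1)^{T}\in\Co^k,
\end{equation}
with a row $p$ and a $k\times k$ matrix $F$.

The first $k-1$ rows of $F$, each preceded by a zero, are rows of the invertible matrix $f$. Hence they form a right invertible matrix, and by Lemma \ref{lem2.1} they are the first $k-1$ rows of a product $L_1UL_2$. We replace $f$ by $\diag(1,L_2)\,f\,\diag(1,L_2)^{-1}$. Since $L_2e=e$, the form \eqref{eq3.3} is preserved, and $F$ is replaced by $L_2FL_2^{-1}$. Thus we may assume that $F$ has the same first $k-1$ rows as $LU$, where $L:=L_2L_1$ is lower unitriangular.\smallskip

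Let $J$ be the $k\times k$ matrix with $J_{jj}=U_{jj}\beta_{j+1}$, $J_{j,j+1}=1$ and all other entries zero. Then $b':=U^{-1}J$ is upper triangular with diagonal entries $\beta_2,\dots,\beta_n$. The matrix $H:=Fb'$ has the same first $k-1$ rows as $LJ$. Therefore
\begin{equation}\label{eq3.4}
H_{j,j+1}=1\quad (1\le j<k),\qquad H_{jl}=0\quad (l>j+1).
\end{equation}
We look for a solution of \eqref{eq3.1} of the form
\[
b_y:=\begin{pmatrix}\beta_1&y\\0&b'\end{pmatrix},\qquad y=(y_1,\dots,y_k)\in\Oh(X)^k .
\]
Every $b_y$ belongs to $SL_n(\Oh(X))$ and satisfies the first equation in \eqref{eq3.1}. Let $\chi_y(t)$ be the determinant of
\[
tI-fb_y=\begin{pmatrix}t-\lambda\beta_1&-\lambda y-pb'\\ -m\beta_1e& tI-H-mey\end{pmatrix}.
\]
Subtracting the first column multiplied by $\beta_1^{-1}y_j$ from the $(j+1)$st column, $1\le j\le k$, we obtain
\begin{equation}\label{eq3.5}
\chi_y(t)=\det\begin{pmatrix}t-\lambda\beta_1&-pb'-t\beta_1^{-1}y\\ -m\beta_1e& tI-H\end{pmatrix}
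=\chi_0(t)-m\sum_{j=1}^k y_j\, t\,w_j(t),
\end{equation}
where $(w_1,\dots,w_k)^T:=\adj(tI-H)\,e$ and $\adj$ denotes the adjugate matrix. By \eqref{eq3.4} the cofactor $w_1$ equals $1$. The first $k-1$ coordinates of the identity $(tI-H)\adj(tI-H)\,e=\det(tI-H)\,e$ read
\[
w_{j+1}=tw_j-\sum_{l\le j}H_{jl}w_l,\qquad 1\le j<k.
\]
So $w_j$ is monic of degree $j-1$. Consequently $tw_1,\dots,tw_k$ is a basis of the $\Oh(X)$-module
\[
\mathcal P:=\Oh(X)\,t\oplus\cdots\oplus\Oh(X)\,t^{n-1}.
\]
In view of \eqref{eq3.5}, the equation $\chi_y=\chi$ has a solution provided that
\begin{equation}\label{eq3.6}
\chi_0-\chi\in m\mathcal P.
\end{equation}

Both $\chi_0$ and $\chi$ are characteristic polynomials of matrices of determinant $1$, so $\chi_0-\chi\in\mathcal P$. It remains to check divisibility by $m$ in the local ring at each zero $x$ of $m$. Put $\mu:=\lambda(x)$, so that $f(x)=\mu I$ and $\mu^n=1$. Taking determinants in \eqref{eq3.2} gives $\lambda^n\equiv 1 \pmod m$. Moreover,
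\[
\lambda^n-1=(\lambda-\mu)(\lambda^{n-1}+\lambda^{n-2}\mu+\cdots+\mu^{n-1}),
\]
and the second factor does not vanish at $x$. Hence $\lambda\equiv\mu$ and $f\equi\mu I\pmod m$ near $x$. It follows that
\[
\chi_0(t)\equiv\det(tI-\mu b_0)=\prod_{j=1}^n(t-\mu\beta_j)\pmod m .
\]
The last product is the characteristic polynomial of $\mu s_1^{-1}$, which equals $\chi$ by the hypothesis. This proves \eqref{eq3.6}, and with it the theorem.\qed

\section{Proofs of Theorems \ref{te1} and \ref{te2}}
\begin{proof}[Proof of Theorem \ref{te1}]
The group $G$ is a direct product of simply connected groups with simple Lie algebras, and it suffices to treat one factor.

First let $G=SL_n(\Co)$. Denote by $\delta_n:=\diag\bigl(\frac{n-1}{2},\frac{n-3}{2},\dots,\frac{1-n}{2}\bigr)$ the half-sum of the positive coroots and put
\begin{equation}\label{eq4.1}
c_n:=\exp\bigl(2\pi\sqrt{-1}\,\delta_n/n\bigr)\in SL_n(\Co).
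\end{equation}
The eigenvalues of $c_n$ are the $n$ distinct roots of the equation $t^n=(-1)^{n-1}$. This set is preserved by inversion and by multiplication by any $n$th root of unity $\mu$. Hence all matrices $\mu c_n^{\pm1}$ are conjugate to $c_n$. By Theorem \ref{te3} the assertion holds with $s=c_n$.\smallskip

Now let $G$ be of any other type. We choose the index $i$ of Section 2.3 as follows, with the numbering of \cite[Plates II--IX]{Bou}.
\[
\begin{array}{l|c|l}
\text{type of } G& i&\text{type of } K\\ \hline
B_r,\ r\ge 2& r-1& A_{r-2}+A_1\\
C_r,\ r\ge 3\ \text{odd}& r-1& A_{r-2}+A_1\\
C_r,\ r\ge 4\ \text{even}& r& A_{r-1}\\
D_r,\ r\ge 4\ \text{even}& r-2& A_{r-3}+A_1+A_1\\
D_r,\ r\ge 5\ \text{odd}& r-3& A_{r-4}+A_3\\
E_r,\ r=6,7,8& 4& A_2+A_1+A_{r-4}\\
F_4& 2& A_1+A_2\\
G_2& 1& A_1
\end{array}
\]
(A summand $A_0$ is to be omitted.) In each case the following conditions hold.
\begin{itemize}
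\item[(i)] $K=SL_{n_1}(\Co)\times\cdots\times SL_{n_q}(\Co)$ for some $n_1,\dots,n_q\ge 2$.
\item[(ii)] The weight $\omega_i$ belongs to the root lattice.
\item[(iii)] $-w_0\alpha_i=\alpha_i$, where $w_0$ is the longest element of the Weyl group.
\end{itemize}
Condition (i) is read off from the table. To check (ii) for the classical types, note that $\omega_i=\varepsilon_1+\cdots+\varepsilon_i$, and that $i$ is even for types $C$ and $D$. For $E_6$ and $E_7$ the coordinates of $\omega_4$ in the basis of simple roots are $(2,3,4,6,4,2)$ and $(4,6,8,12,9,6,3)$. For the remaining types the root and weight lattices coincide. Condition (iii) is trivial when $w_0=-1$. In the other cases, $D_r$ with $r$ odd and $E_6$, the $i$th node is fixed by the symmetry of the diagram.\smallskip

Let $f\in G(X)$. We claim that after a conjugation in $G(X)$
\begin{equation}\label{eq4.2}
\Delta(f)\equiv 1 .
\end{equation}
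This is clear if $\rho(f)\equiv I$. Otherwise write $\rho(f)=I+mC$, where $m\in\Oh(X)$ and the holomorphic map $C:X\rightarrow\End V$ has no zeros. Let us check that $C$ is nowhere scalar.

If $m(x)=0$, then the identity $\det(I+mC)=1$ gives $\tr C(x)=0$, so the nonzero operator $C(x)$ is not scalar. Suppose that $m(x)\ne 0$ and $C(x)$ is scalar. Then the connected set $\{[f(x),g]\, :\, g\in G\}$ lies in the finite group $\ker\rho$, so $f(x)$ is central. By (ii) the centre of $G$ acts trivially on $V$. Hence $C(x)=0$, a contradiction.

Thus Proposition \ref{prop2.5} applies to $C$. For the map $g\in G(X)$ which it provides,
\[
\Delta(g^{-1}fg)=1+m\,\phi_1\bigl(\rho(g)^{-1}C\rho(g)v_1\bigr)=1,
\]
as claimed. Since the set of products \eqref{eq1.1} is invariant under conjugation, we may assume \eqref{eq4.2}.\smallskip

Next we define $s$. Let $\omega_i^\vee$ be the $i$th fundamental coweight and fix an irrational real number $\tau$. Using (i), we put
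\begin{equation}\label{eq4.3}
c:=(c_{n_1},\dots,c_{n_q})\in K\cap T,\qquad \zeta:=\exp\bigl(2\pi\sqrt{-1}\,\tau\omega_i^\vee\bigr),\qquad s:=\zeta c .
\end{equation}
The element $\zeta$ commutes with $K$. If $\alpha$ is a root of $K$, then $\alpha(s)=\alpha(c)\ne 1$. For any other root, $\langle\alpha,\omega_i^\vee\rangle$ is a nonzero integer, so $\alpha(\zeta)$ has infinite order, whereas $\alpha(c)$ has finite order. Hence $s$ is regular. By (iii) the map $-w_0$ fixes $\omega_i^\vee$ and permutes the simple coroots of $K$. So it permutes the elements $\delta_{n_l}/n_l$, $1\le l\le q$. Therefore $w_0(s)=s^{-1}$, and $s$ is conjugate to $s^{-1}$.

By \eqref{eq4.2} and Lemma \ref{lem2.6}\,(a) we have $f=u^-\ell\,u^+$ with $\ell\in K(X)$. Applying the case of $SL_n$ to each factor of $K$, we find $a,b\in K(X)$ such that
\[
\ell=aca^{-1}\cdot bc^{-1}b^{-1}=asa^{-1}\cdot bs^{-1}b^{-1}.
\]
The group $K$ normalizes $N^-$ and $N$. Thus $u_1:=a^{-1}u^-a\in N^-(X)$, $u_2:=b^{-1}u^+b\in N(X)$, and
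\[
f=a(u_1s)a^{-1}\cdot b(s^{-1}u_2)b^{-1}.
\]
By Lemma \ref{lem2.6}\,(b) the first factor is conjugate in $G(X)$ to $s$. The second is conjugate to $s^{-1}$, and hence to $s$. This gives \eqref{eq1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te2}]
Let $\widetilde G\rightarrow G$ be the universal covering. A null-homotopic map $f\in G(X)$ lifts to a map $\tilde f\in\widetilde G(X)$. Let $s\in\widetilde G$ be given by Theorem \ref{te1}. Since $s$ is conjugate to $s^{-1}$, there are $g,h\in\widetilde G(X)$ such that
\[
\tilde f=gsg^{-1}\cdot hs^{-1}h^{-1}=[\,gsg^{-1},\,hg^{-1}\,].
\]
Projecting this identity to $G$, we see that $f$ is a commutator in $G(X)$.

Conversely, the kernel of the covering is central, so the commutator map $G\times G\rightarrow G$ factors through $\widetilde G$. Hence every commutator in $G(X)$ lifts to a map $X\rightarrow\widetilde G$. The surface $X$ is homotopy equivalent to a one-dimensional complex and $\widetilde G$ is simply connected, so every such map is null-homotopic. The last observation also shows that for simply connected $G$ all elements of $G(X)$ are null-homotopic, which gives the second assertion.
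\end{proof}

\end{document}
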